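\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathcal{R}}

\title{A simple algorithm for finding short reconfiguration sequences\\ between independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ and $T$ be independent sets of size $k$ in a graph $G$, and put a token on each vertex of $S$. \textsc{Token Sliding Optimization (TSO)} asks whether the tokens can reach $T$ in at most $\ell$ moves, where a move takes one token across an edge and the occupied set must stay independent. In \textsc{Token Jumping Optimization (TJO)} a move need not follow an edge. Agrawal, Hait, and Mouawad proved that both problems are fixed-parameter tractable for parameter $k+\ell+d$ on $d$-degenerate graphs, also in the presence of a small modulator. We give a short, self-contained proof. A single deterministic branching rule produces a few routes for each token, and we try all their combinations. The argument is the same for sliding and jumping, and it uses no independence covering families, random colorings, or hashing. It needs only that $G$ excludes a biclique, so it also settles the biclique-free case, which those authors left open.
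\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{independent set} of a graph $G$ is a set of vertices that spans no edge. Think of its $k$ vertices as carrying one token each. In a reconfiguration problem we receive two such sets, $S$ and $T$, and must carry the tokens from $S$ to $T$ one move at a time, keeping the occupied set independent throughout.

Under \emph{token sliding}, due to Hearn and Demaine~\cite{HD}, a move takes a token to a free neighboring vertex. Under \emph{token jumping}, due to Kami\'nski et al.~\cite{KMM}, it takes a token to any free vertex. For either rule, deciding whether $T$ can be reached is PSPACE-complete even on graphs of bounded bandwidth~\cite{Wrochna}. The problems \textsc{Token Sliding Optimization (TSO)} and \textsc{Token Jumping Optimization (TJO)} ask whether $T$ can be reached within a given number $\ell$ of moves.

We are concerned with the parameterized complexity of these two problems; see~\cite{survey} for a survey. On general graphs they are W[1]-hard for parameter $k+\ell$. On nowhere dense classes they are fixed-parameter tractable (FPT) already for parameter $\ell$~\cite{MNRS}. Agrawal, Hait, and Mouawad~\cite{AHM} showed that $\ell$ alone does not suffice on $2$-degenerate graphs, unless $\mathrm{FPT}=\mathrm{W[1]}$. Their main theorem states that both problems are FPT for parameter $k+\ell+d$ on $d$-degenerate graphs. It extends to graphs that become $d$-degenerate after deleting a given set of vertices, called a \emph{modulator}, whose size is added to the parameter.

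The proof in~\cite{AHM}, the only one we know of, builds on the independence covering families of Lokshtanov et al.~\cite{LPSSZ}. It guesses a member of such a family for every step, and then maintains collections of sets of budgeted constraints, whose analysis takes six lemmas. Jumping requires a second system of constraints, and modulators require a second covering theorem. We replace all of this with one recursive procedure and prove the following:

\begin{itemize}
\item \textsc{TSO} and \textsc{TJO} are FPT for parameter $k+\ell+b$ on graphs with no $K_{b,b}$ subgraph (Theorem~\ref{thm:biclique}).
\item Consequently, they are FPT for parameter $k+\ell+d$ on $d$-degenerate graphs, and for parameter $|Z|+k+\ell+d$ when $G-Z$ is $d$-degenerate (Theorem~\ref{thm:degenerate}). The set $Z$ need not be given.
\end{itemize}

The second item is the main theorem of~\cite{AHM}, that is, all three theorems of its Section~3. The first was listed there as open (Table~\ref{tab:status}). We do not revisit the other results of that paper. Our running time is linear in the size of the graph, but its dependence on the parameters is worse than in~\cite{AHM}; in particular, $d$ occurs in the exponent.

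The idea is to propose a route for one token without knowing where the others are. If the route fails, some other token lies, at some time, in the closed neighborhood of a known vertex. We guess which token and which time, narrow down its possible positions, and propose another route. In a biclique-free graph a position can be narrowed down in this way only a few times.

Both ingredients have earlier sources. Keeping a few paths that can stand in for all others, and finding them by branching, is Monien's method of representative families~\cite{Monien}. That common neighborhoods can shrink only a few times (Proposition~\ref{prop:chain}) is the bound on the semi-ladder index of biclique-free graphs of Fabia\'nski et al.~\cite{FPST}. Guillemot~\cite{Guillemot} used semi-ladder-freeness in a branching algorithm for \textsc{Set Cover}, and related counting appears in~\cite{PRS}. Planning for each token separately and branching on collisions also recalls conflict-based search~\cite{CBS}. Our contribution is to combine these ideas by branching on the possible positions of the \emph{other} tokens. We reprove everything we use.

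Two related problems were already known to be FPT in $k$ on biclique-free graphs. One is token jumping with no bound on the number of moves~\cite{BMP}. The other is \textsc{Independent Set Discovery}, recently solved by Liu and Meng~\cite{LM}, who likewise replace covering families with branching. In that problem only the final set has to be independent, so it suffices to choose one destination per token, whereas we must choose entire routes.

\begin{table}[ht]
\centering
\caption{Complexity of \textsc{TSO} and \textsc{TJO} on sparse classes. Theorem~\ref{thm:biclique} covers the whole last row; the bold entry was open in~\cite{AHM}.}\label{tab:status}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
Parameter & Degenerate & Nowhere dense & Biclique-free\\
\hline
$\ell$ & W[1]-hard~\cite{AHM} & FPT~\cite{MNRS} & W[1]-hard~\cite{AHM}\\
\hline
$k+\ell$ & FPT~\cite{AHM} & FPT~\cite{MNRS} & \textbf{FPT}\\
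\hline
\end{tabular}
\end{table}

Section~\ref{sec:prelims} fixes notation and proves the fact about neighborhoods. Section~\ref{sec:fpt} contains the algorithm and its analysis.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Sets and sequences.}
We write $[r]=\{1,\dots,r\}$ and $[r]_0=\{0,\dots,r\}$. An instance of \textsc{TSO} or \textsc{TJO} is a tuple $(G,S,T,k,\ell)$, where $k,\ell\ge 1$ and $S,T$ are independent sets of size $k$ in $G$. It is a yes-instance if there are independent sets $S=I_0,I_1,\dots,I_r=T$ with $r\le\ell$, each obtained from the previous one by exchanging a vertex $u$ in the set for a vertex $v$ outside it. For \textsc{TSO}, the vertices $u$ and $v$ must be adjacent.

\paragraph{Graphs and graph classes.}
Graphs are finite, simple, and undirected, with $n$ vertices and $m$ edges. The closed neighborhood $N[v]$ consists of $v$ and its neighbors, and $N[X]=\bigcup_{v\in X}N[v]$. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has minimum degree at most $d$. It is \emph{$K_{b,b}$-free} if $K_{b,b}$ does not occur in it as a subgraph, induced or not. Sparsity enters the algorithm's analysis only through the following fact.

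\begin{proposition}[cf.~\cite{FPST}]\label{prop:chain}
Let $G$ be $K_{b,b}$-free, and let $X_0\supsetneq X_1\supsetneq\dots\supsetneq X_r$ be vertex sets such that, for each $a\in[r]$, we have $X_a=X_{a-1}\cap N[v_a]$ for some vertex $v_a$. Then $r<3b$.
\end{proposition}

\begin{proof}
The vertices $v_a$ are distinct, since intersecting with the same set a second time removes nothing. Suppose that $r\ge 3b$. Each step after $X_b$ removes a vertex, so $|X_b|\ge 2b$. Hence $X_b$ has $b$ vertices outside $\{v_1,\dots,v_b\}$. Each of them is adjacent to all of $v_1,\dots,v_b$, which gives a $K_{b,b}$.
\end{proof}

\section{FPT algorithm for parameter $k+\ell+b$}\label{sec:fpt}

Let $(G,S,T,k,\ell)$ be an instance of either problem, where $G$ is $K_{b,b}$-free. Write $S=\{s_1,\dots,s_k\}$ and $p=k(\ell+1)$.

A \emph{schedule} is a function $\sigma\colon[\ell]\to[k]$, naming the token that may move at each step. Given $\sigma$, a \emph{route} of token $i$ is a sequence of vertices $w=\langle w_0,\dots,w_\ell\rangle$ such that $w_0=s_i$, $w_\ell\in T$, and for every $t\in[\ell]$:
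\begin{itemize}
\item if $\sigma(t)\ne i$, then $w_t=w_{t-1}$; and
\item if $\sigma(t)=i$ and the problem is \textsc{TSO}, then $w_t\in N[w_{t-1}]$.
\end{itemize}
Two routes $w$ and $x$ \emph{clash at time $t$} if $x_t\in N[w_t]$, that is, if $x_t$ and $w_t$ are equal or adjacent. A \emph{plan} is a tuple $(x^1,\dots,x^k)$ of routes, one for each token, no two of which ever clash.

\begin{lemma}\label{lem:plan}
The instance is a yes-instance if and only if some schedule admits a plan.
\end{lemma}

\begin{proof}
Given a sequence of $r\le\ell$ moves from $S$ to $T$, let $\sigma(t)$ be the token moved at step $t$, and let $x^i_t$ be the position of token $i$ after $t$ steps. For $t>r$, leave all tokens in place and choose $\sigma(t)$ arbitrarily. This yields a plan.

Conversely, given a plan, each $I_t=\{x^1_t,\dots,x^k_t\}$ is an independent set of size $k$. We have $I_0=S$ and $I_\ell\subseteq T$, so $I_\ell=T$. Only token $\sigma(t)$ can change position at step $t$, so $I_t$ either equals $I_{t-1}$ or arises from it by one legal move. Skipping the idle steps leaves at most $\ell$ moves.
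\end{proof}

Fix a schedule and a token $i$. We compute a short list $\R_i$ of routes of token $i$ by a recursive procedure. Its argument $C$ consists of a vertex set $C_{j,t}$ for each pair $(j,t)$ with $j\in[k]\setminus\{i\}$ and $t\in[\ell]_0$. The set $C_{j,t}$ should be read as the possible positions of token $j$ at time $t$. We start with $\R_i=\emptyset$ and call the procedure with every $C_{j,t}$ equal to $V(G)$.

\medskip
\noindent\textsc{Collect}$(C)$:
\begin{enumerate}
\item Find a route $w$ of token $i$ such that $C_{j,t}\not\subseteq N[w_t]$ for all pairs $(j,t)$. If there is none, return. Otherwise add $w$ to $\R_i$.
\item For each pair $(j,t)$, call \textsc{Collect} on a copy of $C$ in which the one set $C_{j,t}$ is replaced by $C_{j,t}\cap N[w_t]$.
\end{enumerate}

\begin{lemma}[Size]\label{lem:size}
The procedure makes at most $p^{3bp}$ calls, each taking time $O(p(n+m))$. In particular, $|\R_i|\le p^{3bp}$.
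\end{lemma}

\begin{proof}
By the choice of $w$, passing from a call to a child strictly shrinks one set $C_{j,t}$ by intersecting it with a closed neighborhood. Along a branch of the recursion tree, this happens fewer than $3b$ times to each set, by Proposition~\ref{prop:chain}. There are fewer than $p$ pairs $(j,t)$. Thus the tree has depth less than $3bp$ and every node has fewer than $p$ children, so there are at most $p^{3bp}$ nodes.

Step~1 is a search through $\ell+1$ layers. By counting $|N[v]\cap C_{j,t}|$ for all $v,j,t$, we obtain in time $O(p(n+m))$ the sets
\[
A_t=\{v\in V(G): C_{j,t}\not\subseteq N[v]\text{ for all }j\ne i\}.
\]
Put $W_0=\{s_i\}\cap A_0$. For $t\in[\ell]$, let $W_t$ consist of the vertices of $A_t$ that token $i$ can reach from $W_{t-1}$ at step $t$. If $W_{t-1}$ is empty, so is $W_t$. Otherwise $W_t=A_t\cap W_{t-1}$ when $\sigma(t)\ne i$, and when $\sigma(t)=i$ we have $W_t=A_t\cap N[W_{t-1}]$ for \textsc{TSO} and $W_t=A_t$ for \textsc{TJO}. Each layer takes time $O(n+m)$. The required route exists exactly when $W_\ell$ meets $T$, and it is then found by tracing back.
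\end{proof}

\begin{lemma}[Correctness]\label{lem:exchange}
In every plan $(x^1,\dots,x^k)$, the route $x^i$ can be replaced by a member of $\R_i$ so that the result is again a plan.
\end{lemma}

\begin{proof}
Say that a call is \emph{consistent} if $x^j_t\in C_{j,t}$ for all pairs $(j,t)$. The initial call is consistent; consider a deepest consistent call. Since $x^i$ clashes with no other route of the plan, $x^j_t\in C_{j,t}\setminus N[x^i_t]$ for all $(j,t)$. So $x^i$ satisfies the condition of Step~1, and the call therefore adds some route $w$ to $\R_i$.

Suppose that $w$ clashes with $x^j$ at time $t$, for some $j\ne i$. Then $x^j_t\in C_{j,t}\cap N[w_t]$, so the child for $(j,t)$ is a deeper consistent call, a contradiction. Hence $w$ can replace $x^i$.
\end{proof}

The main results follow.

\begin{theorem}\label{thm:biclique}
On $K_{b,b}$-free graphs, \textsc{TSO} and \textsc{TJO} can be solved deterministically in time $p^{O(bkp)}\cdot(n+m)$, where $p=k(\ell+1)$.
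\end{theorem}

\begin{proof}
For each of the $k^\ell$ schedules, compute $\R_1,\dots,\R_k$ and test every tuple in $\R_1\times\dots\times\R_k$. Accept if one of the tuples is a plan. If the schedule admits any plan, then applying Lemma~\ref{lem:exchange} for $i=1,\dots,k$ in turn gives a plan in this product. The answer is therefore correct by Lemma~\ref{lem:plan}. By Lemma~\ref{lem:size}, each schedule yields at most $p^{3bkp}$ tuples, and a tuple is tested with $O(kp)$ equality and adjacency checks. Together with the time for computing the lists, this gives the stated bound.
\end{proof}

\begin{theorem}[Agrawal, Hait, and Mouawad~\cite{AHM}]\label{thm:degenerate}
\textsc{TSO} and \textsc{TJO} are FPT for parameter $k+\ell+d$ on $d$-degenerate graphs. More generally, they are FPT for parameter $|Z|+k+\ell+d$ on graphs $G$ with a vertex set $Z$ such that $G-Z$ is $d$-degenerate.
\end{theorem}

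\begin{proof}
Let $b=|Z|+d+1$, taking $Z=\emptyset$ for the first statement. A $K_{b,b}$ in $G$ would leave a $K_{d+1,d+1}$ in $G-Z$, and this subgraph has minimum degree $d+1$. Hence $G$ is $K_{b,b}$-free and Theorem~\ref{thm:biclique} applies. The algorithm never refers to $b$, $d$, or $Z$, so none of them has to be supplied.
\end{proof}

\end{document}
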